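\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The GLR conjecture for Fuchsian groups]{A short proof of the Gromov--Lawson--Rosenberg conjecture for cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Pearson proved the unstable Gromov--Lawson--Rosenberg conjecture for cocompact Fuchsian groups using the Baum--Connes isomorphism and spectra over the orbit category. We prove the same theorem without either. The reduction to cyclic groups uses the exact sequence of one $2$-cell, one finite cover, and a calculation with Fourier series. It also gives a criterion for positive scalar curvature in terms of ordinary $\alpha$-invariants.
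\end{abstract}
\maketitle

\section{Introduction}

Let $\G\subset PSL_2(\R)$ be a cocompact Fuchsian group, possibly with torsion. Let $M$ be a closed connected spin manifold of dimension $n\ge5$ with $\pi_1M=\G$. All $C^*$-algebras below are real. The Dirac operator of $M$ has indices
\[
\alpha_r(M)\in KO_n(C^*_r\G),\qquad \alpha_{\max}(M)\in KO_n(C^*\G)
\]
over the reduced and maximal group $C^*$-algebras. For a closed spin $k$-manifold $N$ with a real line bundle $L$, write $\alpha(N)$ and $\alpha(N;L)$ for the ordinary and the $L$-twisted index in $KO_k=KO_k(\mathrm{pt})$.

Since $\HH$ is contractible, there is a smooth equivariant map $\tilde f\colon\widetilde M\to\HH$. It is proper because $M$ is compact. Fix a regular value $o\in\HH$ with trivial stabilizer and put
\[
F=\tilde f^{-1}(o).
\]
This is a closed spin manifold of dimension $n-2$.

\begin{theorem}
The following are equivalent.
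\begin{enumerate}
\item $M$ admits a metric of positive scalar curvature.
\item $\alpha_r(M)=0$.
\item $\alpha_{\max}(M)=0$.
\item The following three conditions hold:
\begin{enumerate}
\item $\alpha(M;L)=0$ for every real line bundle $L$ on $M$;
\item $\alpha(N)=0$ for every regular fibre $N$ of a smooth map $M\to S^1$;
\item $\alpha(F)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The equivalence (1)$\Leftrightarrow$(2) is the Gromov--Lawson--Rosenberg conjecture for $\G$, and is the main theorem of Davis and Pearson \cite{DP}. The implication (1)$\Rightarrow$(2) is Rosenberg's obstruction theorem \cite{R}, which holds for every group. We prove (4)$\Rightarrow$(1) in \S\ref{top}, (3)$\Rightarrow$(4) in \S\ref{cover}, and (2)$\Rightarrow$(3) in \S\ref{fourier}.

\subsection*{Previous results}
The conjecture holds for the trivial group by Stolz \cite{S}. It holds for finite cyclic groups by Rosenberg \cite{R}, Kwasik--Schultz \cite{KS} and Botvinnik--Gilkey--Stolz \cite{BGS}, and for orientable surface groups by Rosenberg--Stolz \cite{RS}; see also \cite{JS}.

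The only earlier proof we know for all cocompact Fuchsian groups is that of \cite{DP}. It reduces the problem to cyclic groups by means of four tools:
\begin{itemize}
\item the Davis--L\"uck $KO$-spectrum over the orbit category, built from $C^*$-categories \cite{DL1};
\item an exact sequence obtained from the $p$-chain spectral sequence \cite{BJP};
\item Kasparov's Baum--Connes isomorphism for discrete subgroups of Lorentz groups \cite{K};
\item the identification of the Davis--L\"uck and Baum--Connes assembly maps \cite{HP}.
\end{itemize}
Later work of Davis--L\"uck \cite{DL2}, Hughes \cite{Hu} and B\'arcenas--Vel\'asquez \cite{BV} treats other groups in a similar way. Those results also use the Baum--Connes isomorphism, and they assume that the finite subgroups have odd order.

\subsection*{What is new}
Our reduction uses none of these four tools, and it does not compute $KO_*(C^*_r\G)$. It goes through criterion (4), which does not appear in \cite{DP}, and rests on two observations.

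First, the fibre $F$ does not change when $M$ is replaced by a finite cover. So $\alpha(F)$, even when it is torsion, is detected by a map from a finite cover to the $2$-torus.

Second, each cone point of even order carries at most one $\Z/2$-valued obstruction. Real line bundles force these obstructions to be equal, and the defining relation of $\G$ then cancels them all at once.

The implication (2)$\Rightarrow$(3) is known: it follows from the $K$-amenability of $\G$. We prove it directly, so that no part of Kasparov's theorem is assumed. The idea of deforming along the complementary series comes from Kasparov \cite{K} and Fox--Haskell \cite{FH}, and the final tensor product argument is Cuntz's \cite{C}.

\section{What we quote}

Let $ko$ be connective real $K$-homology. We identify $ko_k(\mathrm{pt})$ with $KO_k$ for $k\ge0$. A closed spin $n$-manifold $N$ has a fundamental class $[N]\in ko_n(N)$. Let $ko_n^+(Y)\subset ko_n(Y)$ be the subgroup of classes $v_*[N]$, where $v\colon N\to Y$ is a map and $N$ has positive scalar curvature. It is natural in $Y$.

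For a discrete group $\Lambda$, let
\[
A\colon ko_n(B\Lambda)\to KO_n(B\Lambda)\to KO_n(C^*\Lambda)
\]
be the usual index map \cite{R,RS}. It is natural for group homomorphisms. It sends $v_*[N]$ to the index of the Dirac operator twisted by the flat $C^*\Lambda$-bundle determined by $v$. If $u\colon M\to B\G$ is the classifying map, then $\alpha_{\max}(M)=A(u_*[M])$ and $\alpha_r(M)=\lambda_*\alpha_{\max}(M)$, where $\lambda\colon C^*\G\to C^*_r\G$ is the quotient map.

We use the same two existence theorems as \cite{DP}, in the same form.

\begin{itemize}
\item[\bf(E1)] (Jung and Stolz; see \cite[Theorem 3.7]{RS} and \cite{Fu}.) A closed connected spin manifold $N$ of dimension $n\ge5$, with classifying map $u$, admits positive scalar curvature if $u_*[N]\in ko_n^+(B\pi_1N)$.
\item[\bf(E2)] (\cite{BGS}.) If $C$ is finite cyclic and $n\ge5$, the kernel of $A\colon ko_n(BC)\to KO_n(\R C)$ is $ko_n^+(BC)$.
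\end{itemize}

We also use three classical facts.

\begin{itemize}
\item[\bf(F1)] (Pontryagin--Thom.) Let $h\colon N^n\to Y^k$ be a smooth map from a closed spin manifold to a manifold, with regular value $y$. The image of $[N]$ in $ko_n(Y,Y\setminus y)\cong ko_{n-k}(\mathrm{pt})$ is $\pm\alpha(h^{-1}(y))$.
\item[\bf(F2)] For a real line bundle $L$ on a space $Y$, pairing with $[L]\in KO^0(Y)$ gives a natural, $ko_*(\mathrm{pt})$-linear map $I_L\colon ko_*(Y)\to KO_*$. It satisfies $I_L(v_*[N])=\alpha(N;v^*L)$. If $L$ is trivial, $I_L$ is induced by $Y\to\mathrm{pt}$. If $Y=B\Lambda$ and $L$ comes from a character $\chi\colon\Lambda\to\{\pm1\}$, then $I_L=\chi_*A$.
\item[\bf(F3)] For $\Lambda=\Z$ and $\Lambda=\Z^2$, the map $A$ is injective. This is Bott periodicity after a Fourier transform, together with the stable splitting of a torus into spheres; see \cite[\S2]{R} and \cite[\S3]{RS}.
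\end{itemize}

\begin{remark}
The cyclic case cannot be avoided, because the theorem implies the conjecture for $C=\Z/\nu$. Indeed, $C$ is a retract of the Fuchsian group $\G$ of signature $(1;\nu,\nu)$. A spin manifold with fundamental group $C$ and zero index is bordant over $B\G$ to one with fundamental group $\G$ and zero index. Apply the theorem to the latter, retract to $BC$, and use (E1).
\end{remark}

\section{One $2$-cell: proof of (4)$\Rightarrow$(1)}\label{top}

The quotient $X=\HH/\G$ is a closed orientable surface of some genus $g$, with cone points of orders $\nu_1,\dots,\nu_r$. Give $X$ its standard cell structure. The $1$-skeleton $X^1$ consists of $2g$ loops at a nonsingular base point and an arc from that point to each cone point. There is one $2$-cell, and we may assume that the image of $o$ lies in its interior. This gives the standard presentation
\[
\G=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r\mid c_1^{\nu_1},\dots,c_r^{\nu_r},\,w\rangle,
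\qquad w=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_r .
\]
The subgroup $C_j=\langle c_j\rangle$ has order $\nu_j$.

Take $B\G=(\HH\times E\G)/\G$, with its projection $q$ to $X$. The lifted cells of $\HH$ have trivial stabilizers, except for the vertices over the cone points, whose stabilizers are the conjugates of the $C_j$. Hence
\[
W:=q^{-1}(X^1)\simeq\bigvee_{2g}S^1\vee\bigvee_{j=1}^r BC_j,
\qquad B\G\simeq W\cup_w e^2,
\]
and $q$ induces an isomorphism $ko_n(B\G,W)\cong ko_n(X,X^1)\cong KO_{n-2}$. Choose the classifying map $u$ so that its lift $\widetilde M\to\HH\times E\G$ has first component $\tilde f$. Put $x=u_*[M]$, and assume (4).

\medskip\noindent\emph{Step 1: $x$ comes from the groups $C_j$.}
By (F1) and (c), the image of $x$ in $ko_n(B\G,W)$ is $\pm\alpha(F)=0$. So $x$ lifts to an element
\[
y\in ko_n(W)=KO_n\oplus (KO_{n-1})^{2g}\oplus\bigoplus_j\widetilde{ko}_n(BC_j).
\]
Let $y$ be any such lift. Its first component is $\alpha(M)$, which vanishes by (a). The projection of $W$ to any one of its $2g$ circles kills $w$, so it extends to a map $B\G\to S^1$. By (F1) and (b), the corresponding component of $y$ vanishes too. Thus
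\[
y=\sum_j y_j,\qquad y_j\in\widetilde{ko}_n(BC_j).
\]

\noindent\emph{Step 2: the index of $y_j$.}
The class $y_j$ is torsion, because $BC_j$ is rationally acyclic. The algebra $\R C_j$ is a product of one copy of $\R$ for the trivial character, one copy of $\R$ for the sign character if $\nu_j$ is even, and copies of $\C$. The component of $A(y_j)$ at the trivial character vanishes because $y_j$ is a reduced class. The complex components vanish because $KO_n(\C)$ is $\Z$ or $0$.

So $A(y_j)=0$ if $\nu_j$ is odd. If $\nu_j$ is even, let $L_j$ be the nontrivial real line bundle on $BC_j$. By (F2), $A(y_j)=0$ exactly when the torsion element
\[
t_j=I_{L_j}(y_j)\in KO_n
\]
vanishes.

\medskip\noindent\emph{Step 3: the $t_j$ are all equal.}
Suppose that $j\ne k$ and that $\nu_j,\nu_k$ are even. The presentation shows that $\G$ has a character sending $c_j$ and $c_k$ to $-1$ and all other generators to $1$. For the associated line bundle $L$, condition (a) gives
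\[
0=I_L(x)=t_j+t_k .
\]
Let $\eta$ be the generator of $KO_1$. The torsion subgroup of $KO_n$ has order at most two and equals $KO_{n-1}\cdot\eta$. Hence there is a single $\beta\in KO_{n-1}$ such that $t_j=\beta\eta$ for every $j$ with $\nu_j$ even.

\medskip\noindent\emph{Step 4: the relation cancels them.}
Let $\sigma$ generate $\widetilde{ko}_1(S^1)$. The loop $w\colon S^1\to W$ is null-homotopic in $B\G$, so
\[
y'=y-\beta\cdot w_*\sigma
\]
is another lift of $x$, and Steps 1 and 2 apply to it. The projection $W\to BC_j$ takes $w$ to the loop $c_j$. For even $\nu_j$, the bundle $L_j$ pulls back along this loop to the M\"obius bundle. The reduced class of the M\"obius bundle generates $\widetilde{KO}{}^0(S^1)\cong KO_1$, so it pairs with $\sigma$ to give $\eta$. Therefore
\[
I_{L_j}(y_j')=t_j-\beta\eta=0 .
\]
By Step 2, $A(y'_j)=0$ for every $j$. By (E2), each $y_j'$ lies in $ko_n^+(BC_j)$. Hence $x\in ko_n^+(B\G)$, and (E1) gives the metric. \qed

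\section{One finite cover: proof of (3)$\Rightarrow$(4)}\label{cover}

Assume $\alpha_{\max}(M)=0$. Every real line bundle on $M$ comes from a character of $\G$, so (F2) gives (a). Naturality of $A$, together with (F3) and (F1), gives the following statement.
\begin{itemize}
\item[$(*)$] If $M'$ is a closed connected spin $n$-manifold with $\alpha_{\max}(M')=0$, then every regular fibre of a smooth map from $M'$ to $S^1=B\Z$ or $T^2=B\Z^2$ has zero $\alpha$-invariant.
\end{itemize}
Taking $M'=M$ gives (b).

For (c), use Selberg's lemma to choose a torsion-free subgroup $\G'\subset\G$ of finite index $d$, and put $M'=\widetilde M/\G'$. Left multiplication on $\R\G\otimes_{\R\G'}C^*\G'\cong(C^*\G')^d$ defines a $*$-homomorphism $\rho\colon C^*\G\to M_d(C^*\G')$. The associated flat bundle on $M$ is the direct image of the canonical flat $C^*\G'$-bundle on $M'$. The two twisted Dirac operators are therefore the same operator, and
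\[
\alpha_{\max}(M')=\rho_*\alpha_{\max}(M)=0 .
\]

The map $\tilde f$ descends to a map from $M'$ to $X'=\HH/\G'$, a closed orientable surface of genus at least two. Its fibre over the image $o'$ of $o$ is
\[
\Bigl(\coprod_{\gamma\in\G'}\gamma F\Bigr)\Big/\G'\cong F .
\]
Choose a one-holed torus in $X'$ with $o'$ in its interior, and collapse the complement to a point. This gives a smooth map $M'\to X'\to T^2$ with regular fibre $F$. By $(*)$, $\alpha(F)=0$. \qed

\medskip
Kubota and Schick \cite{KuS} prove a much more general result on codimension two obstructions, which is not needed here.

\section{Fourier series: proof of (2)$\Rightarrow$(3)}\label{fourier}

We show that $\lambda_*\colon KO_*(C^*\G)\to KO_*(C^*_r\G)$ is injective. Call an orthogonal representation of $\G$ \emph{tempered} if it extends to $C^*_r\G$. This can be checked after complexification.

\begin{lemma}
There are orthogonal representations $\pi_s$ of $\G$, for $0\le s\le\frac12$, on one real Hilbert space $\cH$, such that:
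\begin{itemize}
\item[(i)] for each $\gamma\in\G$, the operator $\pi_s(\gamma)-\pi_{1/2}(\gamma)$ is compact and depends norm-continuously on $s$;
\item[(ii)] $\pi_{1/2}$ is tempered, and $\pi_0=1\oplus\delta$, where $1$ is the trivial one-dimensional representation and $\delta$ is tempered.
\end{itemize}
\end{lemma}

\begin{proof}
View $G=PSL_2(\R)$ as the M\"obius group of the unit disc, and write $z=e^{i\theta}$ on the boundary circle. The group $G$ is generated by the rotations and the flow $h_t$ of the vector field $(z^2-1)\partial_z=2\sin\theta\,\partial_\theta$. Let $G$ act on $C^\infty(S^1;\R)$ by
\[
\tau_s(h^{-1})\phi=|h'|^s\,(\phi\circ h).
\]
The generator of $\tau_s(h_t^{-1})$ is $Z_s=2\sin\theta\,\partial_\theta+2s\cos\theta$. After complexification,
\begin{equation}\label{gen}
Z_sz^m=(m+s)z^{m+1}-(m-s)z^{m-1}\qquad(m\in\Z).
\end{equation}

\emph{Construction.}
For $0<s\le\frac12$, make the $z^m$ orthogonal with $\|z^m\|^2=\mu_m$, where
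\[
\mu_0=1,\qquad \frac{\mu_{m+1}}{\mu_m}=\frac{m+1-s}{m+s}\qquad(m\in\Z).
\]
Then $\mu_{-m}=\mu_m$, and $1\le\mu_m\le m/s$ for $m\ge1$. Put $\pi_s=\tau_s$ and $e_m=z^m/\sqrt{\mu_m}$.

For $s=0$, let $\delta$ be the action induced by $\tau_0$ on $C^\infty(S^1;\R)/\R$, and declare the vectors $e_m=z^m/\sqrt{|m|}$, $m\neq0$, to be orthonormal. Adjoin an orthogonal unit vector $e_0$ fixed by $G$, and put $\pi_0=1\oplus\delta$. From now on $Z_0$ denotes the generator of $\pi_0(h_t^{-1})$.

In every case the basis $(e_m)$ identifies the representation space with the space $\cS$ of rapidly decreasing sequences in
\[
\cH=\{\xi\in\ell^2(\Z;\C):\xi_{-m}=\overline{\xi_m}\}.
\]
The action of the rotations on $\cS$ is isometric and independent of $s$. For every $s\in[0,\frac12]$, formula \eqref{gen} becomes
\begin{equation}\label{shift}
Z_se_m=\kappa_m(s)e_{m+1}-\kappa_{m-1}(s)e_{m-1},\qquad
\kappa_m(s)=\Bigl(m+\frac12\Bigr)\sqrt{1-\Bigl(\frac{1-2s}{2m+1}\Bigr)^2}.
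\end{equation}
Here $\kappa_m(s)^2=(m+s)(m+1-s)$, and in particular $\kappa_0(0)=\kappa_{-1}(0)=0$. Thus $Z_s$ is skew-symmetric on $\cS$, so $U_s(t)=\pi_s(h_t^{-1})$ preserves the norm. Hence each $\pi_s$ extends to an orthogonal representation of $G$ on $\cH$.

\emph{Proof of (i).}
Each $\kappa_m$ is continuous in $s$. Since $1-\sqrt{1-a}\le a$ for $0\le a\le1$,
\[
|\kappa_m(s)-\kappa_m(\tfrac12)|\le\frac1{2|2m+1|}.
\]
By \eqref{shift}, $Z_s-Z_{1/2}$ is therefore a compact operator that depends norm-continuously on $s$. For $\xi\in\cS$, differentiating $U_s(v)U_{s'}(t-v)\xi$ with respect to $v$ gives
\[
\bigl(U_s(t)-U_{s'}(t)\bigr)\xi=\int_0^tU_s(v)\,(Z_s-Z_{s'})\,U_{s'}(t-v)\,\xi\;dv .
\]
The operator under the integral is compact. It is norm-continuous in $v$, because the outer factors are strongly continuous orthogonal groups. So $U_s(t)-U_{s'}(t)$ is compact and has norm at most $|t|\,\|Z_s-Z_{s'}\|$. This proves the property in (i) for the elements $h_t$. The property also holds for rotations and is preserved under products, so it holds on all of $G$.

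\emph{Proof of (ii).}
The representation $\pi_{1/2}$ is the quasi-regular representation on $L^2(S^1)$. It is induced from the trivial representation of a point stabilizer, which is solvable and hence amenable. So it is weakly contained in the regular representation of $G$, whose restriction to $\G$ is a multiple of $\ell^2\G$ \cite[Appendices F and G]{BHV}.

For $\delta$, let $\tilde\phi$ be the harmonic extension of $\phi$ to the disc. Then
\[
\int|d\tilde\phi|^2=2\pi\sum_m|m|\,|\hat\phi(m)|^2 .
\]
Harmonic extension is $G$-equivariant, and the $L^2$-norm of $1$-forms on a surface is conformally invariant. Hence $\phi\mapsto d\tilde\phi/\sqrt{2\pi}$ embeds $\delta$ in the space of square-integrable $1$-forms on $\HH$. Cutting $\HH$ into translates of a fundamental domain shows that this space is a multiple of $\ell^2\G$.
\end{proof}

Put $B=C^*\G$, and let $\otimes$ denote the spatial tensor product. Let $\cK$ be the algebra of compact operators on $\cH$, and let $P$ be the projection onto $\R e_0$. Consider the $C^*$-algebra
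\[
\cD=\{(S,T)\in\mathcal B(\cH)\oplus\mathcal B(\cH):S-T\in\cK\}.
\]
The second projection $\cD\to\mathcal B(\cH)$ has kernel $\cK\oplus0$ and is split by the diagonal. This split exact sequence stays split exact after tensoring with $B$. By split exactness and stability of $K$-theory, the homomorphism
\[
\iota\colon B\to\cD\otimes B,\qquad \iota(b)=(P,0)\otimes b,
\]
is injective on $KO_*$.

Define $*$-homomorphisms $\Phi_s,\Psi\colon B\to\cD\otimes B$ on group elements by
\[
\Phi_s(\gamma)=\bigl(\pi_s(\gamma),\pi_{1/2}(\gamma)\bigr)\otimes\gamma,\qquad
\Psi(\gamma)=\bigl(0\oplus\delta(\gamma),\pi_{1/2}(\gamma)\bigr)\otimes\gamma .
\]
By (i), they take values in $\cD\otimes B$, and $\Phi_s$ is a homotopy. Moreover $\Phi_0=\iota+\Psi$, and $\iota$ and $\Psi$ have orthogonal ranges. Therefore
\[
\iota_*=(\Phi_{1/2})_*-\Psi_* .
\]
By Fell's absorption principle, the tensor product of $\ell^2\G$ with any orthogonal representation is a multiple of $\ell^2\G$. So $\gamma\mapsto\gamma\otimes\gamma$ extends to a homomorphism $C^*_r\G\to C^*_r\G\otimes B$. Together with (ii), this shows that both $\Phi_{1/2}$ and $\Psi$ factor through $\lambda$. Hence $\ker\lambda_*\subset\ker\iota_*=0$.

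Since $\alpha_r(M)=\lambda_*\alpha_{\max}(M)$, this proves (2)$\Rightarrow$(3) and completes the proof of the theorem. \qed

\end{document}
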